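\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dd}{\overline\nabla}
\newcommand{\rv}{\langle v\rangle}
\newcommand{\rx}{\langle x\rangle}
\newcommand{\rj}{\langle v_j\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\near}{{\operatorname{near}}}
\newcommand{\far}{{\operatorname{far}}}
\newcommand{\3}{|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

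\title[The three-body kinetic equation in one dimension]{Well-posedness and thermalization for the three-body kinetic equation in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In one space dimension, two-body collisions cannot relax a homogeneous system of particles with mean-field interactions. Relaxation is instead attributed to three-body effects, for which Fouvry, Bar-Or, Chavanis, and Pichon formally derived a kinetic equation. We show that this is a nonlocal parabolic equation of order five, and we develop its Cauchy theory. Close to equilibrium, for all nonconstant smooth potentials and for the Coulomb potential, we prove global well-posedness and convergence to the Maxwellian, at an algebraic rate that is sharp for the Hamiltonian mean-field model. Away from equilibrium, for a class of potentials including the Coulomb and logarithmic ones, we construct global weak solutions for all data with finite energy and entropy, and we prove that they converge strongly to a Maxwellian. In the logarithmic case, we show that this Maxwellian has the energy of the initial data.
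\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider $N$ particles on the circle, with mean-field interactions given by a real even potential $U(q)=\sum_kU_ke^{ikq}$. If the system is spatially homogeneous and collective effects are neglected, its velocity density $F$ is expected to evolve on the time scale $N^2$ according to
\begin{equation}\label{eq:main}
\partial_tF(v_1)\,=\,\partial_{v_1}\sum_k\frac{k_3^2\,\Uc_k}{k_1k_2^2}\iint_{\R^2}\frac{\delta(k\cdot\mathbf v)}{(v_1-v_2)^4}\,k\cdot\nabla F^{\otimes3}(\mathbf v)\,dv_2dv_3.
\end{equation}
Here $\mathbf v=(v_1,v_2,v_3)$, the sum runs over all $k\in(\mathbb Z\setminus\{0\})^3$ with $k_1+k_2+k_3=0$, the singular integral is taken as a finite part, and
\[\Uc_k\,:=\,\big(k_1U_{k_2}U_{k_3}+k_2U_{k_3}U_{k_1}+k_3U_{k_1}U_{k_2}\big)^2.\]
A positive constant has been absorbed in the time variable. Three particles are needed because of \emph{kinetic blocking}: in one dimension, the Landau and Lenard--Balescu operators vanish identically.

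\medskip
Eldridge and Feix~\cite{EF} noticed this blocking in 1963 and conjectured that a collision term of order $N^{-2}$ takes over, a scaling that Dawson~\cite{Dawson} confirmed numerically. Following~\cite{Rocha}, equation~\eqref{eq:main} was formally derived by Fouvry, Bar-Or, and Chavanis~\cite{FBC} for the Hamiltonian mean-field (HMF) model $U=-\cos$, and by Fouvry, Chavanis, and Pichon~\cite{FCP} for general potentials. These works check that the collision integral converges for smooth densities and establish the following formal properties:
\begin{enumerate}[$\bullet$]
\item mass, momentum, and kinetic energy are conserved;
\item the entropy $H(F):=\int_\R F\log F$ is nonincreasing;
\item up to translation and normalization, the steady states are the Maxwellians
\[\mu_T(v):=(2\pi T)^{-\frac12}e^{-v^2/2T},\qquad T>0.\]
\end{enumerate}
On this basis, they predict that solutions relax to a Maxwellian. To our knowledge, neither this prediction nor the existence of non-stationary solutions has been proved, even for short times. The theory of ternary Boltzmann equations, see e.g.~\cite{AP,HXX}, concerns collision operators of a different type.

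\medskip
The structure of~\eqref{eq:main} is clearer in weak form. Parametrize the plane $k\cdot\mathbf v=0$ by $v_1-v_2=k_3s$, $v_2-v_3=k_1s$, $v_3-v_1=k_2s$. Then $\delta(k\cdot\mathbf v)\,dv_2dv_3=ds$ and
\[\textstyle\sum_ik_ig(v_i)=-k_1k_2k_3\,s^2\,g[v_1,v_2,v_3],\]
where brackets denote divided differences. The singularities of order $s^{-2}$ in~\eqref{eq:main} cancel among cyclic permutations of $k$, so the finite part is a principal value in $s$. Testing with $\phi$ and averaging over these permutations, we get
\[\partial_t\int_\R F\phi=-\tfrac13\sum_k\Uc_k\iint F^{\otimes3}\,(\Dd\log F)(\Dd\phi)\,dv_1ds,\qquad\Dd u:=u'[v_1,v_2,v_3].\]
We now relabel each triple so that $v_2$ lies between $v_1$ and $v_3$, and we write
\[(v_1,v_2,v_3)=(x,z,y),\qquad z=(1-\theta)x+\theta y,\qquad r=y-x,\qquad\vartheta=\theta(1-\theta).\]
The equation becomes
\begin{equation}\label{eq:weak0}
\partial_t\int_\R F\phi\,=\,-\int F^{\otimes3}\,(\Dd\log F)(\Dd\phi)\,d\sigma,\qquad d\sigma:=d\nu(\theta)\,dx\,dy,
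\end{equation}
where
\begin{equation}\label{eq:Dd}
\Dd u=\sum_{i=1}^3\frac{u'(v_i)}{\pi_i},\qquad(\pi_1,\pi_2,\pi_3):=\big(\theta r^2,-\vartheta r^2,(1-\theta)r^2\big).
\end{equation}
The potential only enters through the measure
\[\nu:=2\sum_{m,n\ge1}\frac{\Uc(m,n)}{m+n}\,\delta_{\frac m{m+n}},\qquad\Uc(m,n):=\big((m+n)U_mU_n-(mU_n+nU_m)U_{m+n}\big)^2\]
on $(0,1)$, which is symmetric under $\theta\mapsto1-\theta$. We have two classes of examples in mind.
\begin{enumerate}[$\bullet$]
\item \emph{Smooth potentials.} If $U\in H^{(p+1)/2}$ with $p\ge1$, then $\int\theta^{-p}d\nu<\infty$. If $U$ is also nonconstant, then $\nu\ne0$. Indeed, as observed in~\cite{FCP}, the conditions $\nu=0$ and $U_m\ne0$ force $U_{jm}=U_m$ for all $j\ge1$. For the HMF model, $\nu$ is a multiple of $\delta_{1/2}$.
\item \emph{Riesz potentials} $U_k=\pm|k|^{-\alpha}$ with $\alpha>\frac34$. These include the logarithmic potential ($\alpha=1$) and the Coulomb potential ($\alpha=2$). Here $\Uc(m,n)\simeq m^{2-2\alpha}n^{-2\alpha}$ for $m\le n$, whence
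\begin{equation}\label{eq:Riesz}
\nu(\{\tfrac jn\})\gtrsim_jn^{-1-2\alpha}\quad(1\le j<n),\qquad\nu((0,\e))\simeq\e^{2\alpha}\quad(0<\e\le1).
\end{equation}
\end{enumerate}

\medskip
The first obstacle is that~\eqref{eq:weak0} is not of second order. Triples of nearby velocities contribute a term that behaves like $-F^2|\partial_v|^5F$, cf.~\eqref{eq:symbol} below. There is thus no maximum principle at our disposal, and positivity has to come from energy estimates. We therefore write $F=\mu(1+f)$ with $\mu:=\mu_1$, and we measure $f$ in the norm
\[\|f\|_X^2:=\int_\R\rv f^2+\rv^{-1}(f')^2,\qquad\text{so that}\quad\|f\|_{L^\infty}\le\|f\|_X.\]
Other Maxwellians reduce to $\mu$ by scaling. Our first result involves a dissipation space $Y$, which is a weighted version of $H^{7/2}(\R)$ defined in~\eqref{eq:Y}. Solutions are understood in the sense of~\eqref{eq:weak} below.

\begin{theor}[Global well-posedness close to equilibrium]\label{th:global}
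Assume that $\nu\ne0$ and $\int\theta^{-3}d\nu<\infty$, as holds for all nonconstant $U\in H^2$ and for Riesz potentials with $\alpha>\frac32$. There is $\e_0>0$ such that, for all initial data $F^\circ=\mu(1+f^\circ)$ with
\[\|f^\circ\|_X\le\e_0,\qquad\int_\R(1,v,v^2)\,\mu f^\circ=0,\]
equation~\eqref{eq:main} has a unique global solution $F=\mu(1+f)$ with $f\in C(\R^+;X)\cap L^2_\loc(\R^+;Y)$. It conserves mass, momentum, and energy, it satisfies $\frac12\mu\le F\le\frac32\mu$, and
\[\3f\3:=\sup_{t\ge0}\|f^t\|_X+\|f\|_{L^2(\R^+;Y)}\,\lesssim\,\|f^\circ\|_X.\]
The map $f^\circ\mapsto f$ is Lipschitz continuous for these norms.
\end{theor}

The speed of relaxation is dictated by how easily a fast particle finds two resonant partners. In the HMF model, the most likely partners of $v$ are $\frac25v$ and $-\frac15v$, so that the collision rate is about $\mu(v)^{1/5}$. This is the slowest case, and it explains the exponent $5$ in the next statement. We write $H(F|\mu):=\int_\R F\log(F/\mu)$.

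\begin{theor}[Convergence to equilibrium]\label{th:conv}
Let $F$ be the solution given by Theorem~\ref{th:global}.
\begin{enumerate}[(i)]
\item For all $\eta>0$, we have $H(F^t|\mu)\lesssim_\eta\langle t\rangle^{-5+\eta}\|f^\circ\|_X^2$.
\item For Riesz potentials with $\alpha>\frac32$, we have $H(F^t|\mu)\lesssim\exp(-\frac1Ct^{\frac1{3+\alpha}})\|f^\circ\|_X^2$.
\item For the HMF model, if $\liminf_{v\uparrow\infty}v^2f^\circ(v)>0$, then for all $\eta>0$ we have $H(F^t|\mu)\ge t^{-5-\eta}$ for $t$ large enough.
\end{enumerate}
\end{theor}

For large data, we adapt Villani's notion of $H$-solution~\cite{Villani}. Given $\sqrt F\in H^1_\loc(\R)$, set
\[\Jc(F):=2\sum_{i=1}^3\frac{(\sqrt F)'(v_i)}{\pi_i}\prod_{j\ne i}\sqrt{F(v_j)},\qquad D(F):=\int\Jc(F)^2\,d\sigma,\]
so that $\Jc(F)=\sqrt{F^{\otimes3}}\,\Dd\log F$ if $F>0$. A \emph{weak solution} is a weakly continuous curve $t\mapsto F^t\ge0$ in $L^1(\R)$, with $\sqrt F\in L^2_\loc(\R^+;H^1_\loc(\R))$ and $D(F)\in L^1_\loc(\R^+)$, such that for all $t\ge0$ and $\phi\in C^\infty_c(\R)$,
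\begin{equation}\label{eq:weak}
\int_\R F^t\phi-\int_\R F^\circ\phi\,=\,-\int_0^t\!\!\int\Jc(F)\sqrt{F^{\otimes3}}\;\Dd\phi\,d\sigma.
\end{equation}
The last integral converges absolutely by~\eqref{eq:action} below.

\begin{theor}[Global weak solutions away from equilibrium]\label{th:weak}
Assume that $\int\theta^{-1}d\nu<\infty$ and that every rational number in $(0,1)$ is an atom of $\nu$. For every probability density $F^\circ$ with finite energy and entropy, there is a global weak solution $F$ that conserves mass and momentum and satisfies for all $t\ge0$,
\[\int_\R v^2F^t\le\int_\R v^2F^\circ,\qquad H(F^t)+\int_0^tD(F)\le H(F^\circ).\]
\end{theor}

The assumption on atoms holds as soon as $(U_k)_{k\ge1}$ or $(-U_k)_{k\ge1}$ is positive and strictly decreasing. In particular, the theorem covers all Riesz potentials with $\alpha>\frac34$. For these, up to the Coulomb case, we also describe the long-time behavior.

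\begin{theor}[Thermalization away from equilibrium]\label{th:therm}
Consider a Riesz potential with $\frac34<\alpha\le2$. Let $F^\circ$ be a centered probability density with finite entropy and with $T^\circ:=\int_\R v^2F^\circ<\infty$. Then the solution constructed in Theorem~\ref{th:weak} conserves energy, and there is $T_\infty$ such that
\[F^t\to\mu_{T_\infty}\quad\text{in $L^1(\R)$ as $t\uparrow\infty$},\qquad\tfrac1{2\pi e}e^{-2H(F^\circ)}\le T_\infty\le T^\circ.\]
If $\alpha\le1$, in particular for logarithmic interactions, then $T_\infty=T^\circ$.
\end{theor}

Several questions remain open for large data. For $1<\alpha\le2$, we do not exclude that some energy escapes to infinite velocities as $t\uparrow\infty$. We do not know whether weak solutions are unique or smooth. Finally, Theorem~\ref{th:weak} does not cover the HMF model.

\medskip
The proof of Theorem~\ref{th:global} follows the general plan of Guo's energy method for the Landau equation~\cite{Guo}, and that of Theorem~\ref{th:conv} uses a splitting of velocities as in Strain and Guo~\cite{SG}. The difference is that the linearized operator is symmetric in $L^2(\mu)$, whereas we need coercivity in the much stronger space $X$, for an operator that mixes orders two and five. We obtain it from a scaling property of the collision rate, cf.~Lemma~\ref{lem:a}(iii). In the nonlinear estimates, we extract decay in one velocity from the Gaussian weights of its resonant partners, a device used by Duerinckx and Winter~\cite[Section~2]{DW} for the Lenard--Balescu operator.

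\medskip
Theorems~\ref{th:weak} and~\ref{th:therm} rest on a bound for the Fisher information in terms of $D(F)$. As in Desvillettes' estimate for the Landau equation~\cite{Desvillettes}, we solve for $(\log F)'(x)$ by integrating over the collision partners. Here the two partners have a single degree of freedom, so their derivatives cannot be removed by integration by parts. We recover the missing degree of freedom by averaging over a large finite family of resonances.

\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item Constants $C$, and those implicit in $\lesssim,\gtrsim,\simeq$, may depend on $\nu$. In Sections~\ref{sec:weak} and~\ref{sec:therm} they may also depend on bounds for the energy and the entropy. Other dependencies are shown as subscripts.
\item We set $\rv:=(1+v^2)^{1/2}$ and $\|f\|_\mu^2:=\int_\R\mu f^2$. We let $\Pi$ be the orthogonal projection in $L^2(\mu)$ onto polynomials of degree at most two.
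\item We freely use that $d\sigma=d\nu\,dv_i\,dr$ for each $i$, that $d\sigma\le\vartheta^{-1}d\nu\,dv_i\,dv_j$ for $i\ne j$, and that $|\Dd\phi|\le\min\{\|\phi'''\|_{L^\infty},2|r|^{-1}\|\phi''\|_{L^\infty}\}$. In particular, if $\int\theta^{-1}d\nu<\infty$ and $F$ is a probability density,
\begin{equation}\label{eq:action}
\int F^{\otimes3}|\Dd\phi|^2d\sigma\,\lesssim\,\|\phi'''\|_{L^\infty}^2\|F\|_{L^\infty(\operatorname{supp}\phi)}.
\end{equation}
\end{enumerate}

\section{Global well-posedness close to equilibrium}
In this section we prove Theorem~\ref{th:global}. Set $M:=\mu^{\otimes3}$. As $\Dd\log\mu=0$, equation~\eqref{eq:weak} for $F=\mu(1+f)$ reads
\begin{equation}\label{eq:f}
\partial_t\int_\R\mu f\phi=-\int M\big(\Dd f+N(f)\big)\Dd\phi\,d\sigma,\qquad N(f):=\sum_{i=1}^3\frac{f'_i}{\pi_i}(f_j+f_l+f_jf_l),
\end{equation}
where $f_i=f(v_i)$ and $\{i,j,l\}=\{1,2,3\}$. We write $\Bc(f):=\int M|\Dd f|^2d\sigma$, and we note that the derivative $\partial:=\partial_x+\partial_y$ satisfies $\partial\Dd u=\Dd u'$.

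We begin with the local properties of $\Dd$. For a bounded open interval $J$, let $\|\cdot\|_J$ denote the norm of $L^2(\sigma)$ restricted to $x,y\in J$. The following lemma only requires $\nu$ to be finite, nonzero, and symmetric.

\begin{lem}[Properties of $\Dd$]\label{lem:local}
For bounded open intervals $J'\Subset J$,
\begin{enumerate}[(i)]
\item $\|\Dd u\|_J\lesssim_J\|u\|_{H^{5/2}(J)}$;
\item $\|\Dd(\omega u)-\omega(x)\Dd u\|_J\lesssim_J\|\omega\|_{C^3(J)}\|u\|_{H^2(J)}$;
\item $\|u\|_{H^{5/2}(J')}\lesssim_{J,J'}\|\Dd u\|_J+\|u\|_{H^2(J)}$;
\item for all $u\in H^1(J)$, there is an affine function $\ell$ with $\|u'-\ell\|_{L^2(J)}\lesssim_J\|\Dd u\|_J$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a compact set $\Theta\subset[\frac12,1)$ with $\nu(\Theta)>0$.

\step1 Proof of (i)--(iii).\\
Let $e(v):=e^{iv}$. Plancherel's identity in $x$ at fixed $r$ gives
\begin{equation}\label{eq:symbol}
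\iint_{\R^2}|\Dd u|^2dxdy=c(\theta)\int_\R|\xi|^5|\hat u(\xi)|^2d\xi,\qquad c(\theta):=\tfrac1{2\pi}\int_\R|e[0,\theta r,r]|^2dr.
\end{equation}
We have $|e[0,\theta r,r]|\le\min\{\frac12,\frac2{|r|}\}$, and $|e[0,\theta r,r]|\ge\frac14$ for $|r|\le1$. Hence $c(\theta)\simeq1$ uniformly in $\theta$, and (i) follows by extending $u$ to $\R$. Next, Leibniz' rule for divided differences yields
\[\Dd(\omega u)-\omega(x)\Dd u=\omega[x,z]\,u'[z,y]+\omega[x,z,y]\,u'(y)+(\omega'u)[x,z,y].\]
This is bounded by $C\|\omega\|_{C^3}$ times an average of $g:=|u|+|u'|+|u''|$ over points $(1-\tau)x+\tau y$, where the law of $\tau\in[0,1]$ depends only on $\theta$. As $\iint_{J^2}g((1-\tau)x+\tau y)^2dxdy\le2|J|\int_Jg^2$, we obtain (ii).

For (iii), apply~\eqref{eq:symbol} to $\chi u$ for $\theta\in\Theta$, where $\chi\in C^\infty_c(J)$ equals $1$ on $J'$. The contribution of $J^2$ is controlled by (ii). Outside $J^2$, the integrand vanishes unless $|r|\gtrsim1$, so that by~\eqref{eq:Dd} the contribution is $\lesssim\|u\|_{H^1(J)}^2$.

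\step2 Proof of (iv).\\
Let $J=(-R,R)$ and $q=u'$. By~\eqref{eq:Dd},
\begin{equation}\label{eq:Jensen}
(1-\theta)q(x)-q(z)+\theta q(y)=\vartheta r^2\,\Dd u.
\end{equation}
We first solve for $q(x)$ and average over $\theta\in\Theta$ and $|y|<R/4$. We then solve for $q(z)$ and average over $\theta\in\Theta$ and over $|r|<R/4$ with a smooth weight. This gives
\[\|q\|_{L^2(J)}\lesssim_J\|q\|_{L^2(\frac34J)}+\|\Dd u\|_J,\qquad\|q-\rho*q\|_{L^2(\frac34J)}\lesssim_J\|\Dd u\|_J,\]
for some fixed $\rho\in C^\infty_c(\frac14J)$. If (iv) fails, there are $q_n=u_n'$ of unit norm in $L^2(J)$, orthogonal to affine functions, with $\|\Dd u_n\|_J\to0$. Extract a weak limit $q$. The left-hand side of~\eqref{eq:Jensen} vanishes for $q$, and applying $\partial_x\partial_y$ shows that $q$ is affine. Hence $q=0$. The two estimates above then give $q_n\to0$ strongly, a contradiction.
\end{proof}

We divide the triples into the regions $\near:=\{\rx|r|\le1\}$ and $\far:=\{\rx|r|>1\}$. In the near region, the three weights $\mu(v_i)$ are comparable. In the far region, $|r|^{-1}\lesssim\rj$ for each $j$. Set $w_j:=M/\mu(v_j)$ and $\kappa:=\vartheta^{-2}r^{-4}\ge\max_i\pi_i^{-2}$. We define
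\[a(v):=\sum_j\int_{\far,\,v_j=v}\frac{w_j}{\pi_j^2}\,d\nu dr,\qquad b(v):=\sum_j\int_{\far,\,v_j=v}\frac{w_j}{\pi_j^2}(v_1+v_2+v_3)\,d\nu dr.\]

\begin{lem}[Properties of $a$]\label{lem:a}\
\begin{enumerate}[(i)]
\item For all $c>0$ and all $j$, we have $\int_{\far,\,v_j=v}w_j^c\kappa\,d\nu dr\lesssim_c\rv^{-4}$.
\item We have $\rv^{-4}\mu^{1/5}\lesssim a\lesssim\rv^{-4}$ and $|b|\lesssim\rv a$. For the HMF model, $a\lesssim\mu^{1/5}$.
\item For $|v|\ge3$, we can write $a=a_0+a_1$, where $0\le a_1\lesssim\rv^3\mu^{1/2}$, where $a_0\simeq a$ is smooth and even, and where $v^3a_0(v)$ is nonincreasing on $[3,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
First note that $\int_{\far,\,v_j=v}\kappa\,d\nu dr\lesssim\rv^3$. This gives (i) for bounded $v$. It also handles the part $|r|\le|v|/2$, on which $w_j\lesssim\mu(v)^{1/2}$. If $|r|>|v|/2$, we use $\kappa\lesssim\vartheta^{-2}v^{-4}$ and $\int w_j^c\,dr\lesssim_c1$. The latter holds because $|\partial_rv_p|\ge\frac12$ for some $p\ne j$.

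For $|v|\ge3$, let $a_0$ collect the contributions of $j=1$, $y/x<\frac12$ and of $j=3$, $x/y<\frac12$, which are equal by symmetry. Substituting $y=\eta x$, we find
\[a_0(x)=\frac1{\pi|x|^3}\int\frac{d\nu}{\theta^2}\int_{-\infty}^{1/2}e^{-\frac12x^2(\eta^2+(1-\theta+\theta\eta)^2)}\frac{d\eta}{(1-\eta)^4},\]
which shows the monotonicity. In all remaining contributions we have $w_j\lesssim\mu(v)^{1/2}$, whence the bound on $a_1:=a-a_0$. Next, write
\[y^2+z^2=(1+\theta^2)\Big(y+\frac{\vartheta x}{1+\theta^2}\Big)^2+\frac{(1-\theta)^2}{1+\theta^2}\,x^2.\]
The last coefficient is at most $\frac15$ for $\theta\ge\frac12$, with equality at $\theta=\frac12$. As $\nu([\frac12,1))>0$, integration over a unit interval in $y$ around the minimizer gives $a_0\gtrsim\rv^{-4}\mu^{1/5}$. The same identity gives the upper bound for the HMF model, and clearly $a\gtrsim1$ on bounded sets.

Finally, the triples with $\max_p|v_p|\le\rv$ contribute at most $3\rv a$ to $|b|$. For the others we have $w_j|v_1+v_2+v_3|\lesssim\mu(v)^{1/2}w_j^{1/4}$, so they contribute $\lesssim\mu^{1/2}\lesssim a$ by (i).
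\end{proof}

The next lemma controls far interactions between different particles. We set
\[W_j:=w_j\prod_{p\ne j}\langle v_p\rangle^2,\qquad[g]:=\|\mu^{1/6}g\|_{L^\infty}.\]

\begin{lem}[Far interactions]\label{lem:far}
For $\{i,j,l\}=\{1,2,3\}$,
\begin{align}
\int_\far W_j\kappa\,\rj^4\,u(v_j)^2g(v_l)^2\,d\sigma&\,\lesssim\,[g]^2\int_\R u^2,\label{eq:F1}\\
\int_\far W_j\kappa\,\rj^4\,u(v_i)^2g(v_l)^2\,d\sigma&\,\lesssim\,[g]^2\int_\R\mu^{1/2}u^2.\label{eq:F2}
\end{align}
\end{lem}

\begin{proof}
We have $W_jg(v_l)^2\lesssim[g]^2\mu(v_i)^{5/6}\mu(v_l)^{1/2}$, so~\eqref{eq:F1} follows from Lemma~\ref{lem:a}(i). For~\eqref{eq:F2} we integrate at fixed $v_i$. As $\rj^4\lesssim\langle v_i\rangle^4+r^4$ and $|\partial_rv_l|\ge\vartheta$,
\[\int_\far\mu(v_l)^{1/2}\kappa\,\rj^4d\nu dr\,\lesssim\,\langle v_i\rangle^7+\int\vartheta^{-3}d\nu\,\lesssim\,\langle v_i\rangle^7.\qedhere\]
\end{proof}

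The near region is treated by rescaling. Let $\xi(v):=\int_0^v\langle s\rangle ds$. Choose points $(c_n)_{n\in\mathbb Z}$ that are equally spaced in the variable $\xi$, and set $\ell_n:=\langle c_n\rangle^{-1}$. For a small enough spacing, the intervals $c_n+\ell_n(-\frac1{16},\frac1{16})$ cover $\R$. With $J:=(-2,2)$, the intervals $I_n:=c_n+\ell_nJ$ have bounded overlap. The near region is contained in $\bigcup_nI_n^2$ and contains each square $(c_n+\frac18\ell_nJ)^2$. Define
\[S_nu:=u(c_n+\ell_n\cdot),\qquad m_n:=\mu(c_n)^2\ell_n^{-5},\qquad|u|_s^2:=\sum_nm_n\|S_nu\|_{H^s(J)}^2.\]
The functions $S_n\mu/\mu(c_n)$ and $\ell_nS_n\rv$, and their reciprocals, are bounded in every $C^k(J)$ uniformly in $n$. In particular, overlapping cells have comparable $\ell_n$ and $m_n$, so that replacing $J$ by $\frac1{16}J$ in the definition of $|u|_s$ gives an equivalent norm. Note also that $\sup_n\|S_nu\|_{H^1(J)}\lesssim\|u\|_X$. The dissipation norm is
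\begin{equation}\label{eq:Y}
\|f\|_Y^2:=|f|_{7/2}^2+\int_\R a\Big(\rv f^2+\rv(f')^2+\rv^{-1}(f'')^2\Big).
\end{equation}
By truncation and mollification, $C^\infty_c(\R)$ is dense in $X\cap Y$. By Lemma~\ref{lem:a}(ii) and the Sobolev embedding,
\begin{equation}\label{eq:Ysup}
[f]^2+[f']^2+\int_\R\mu^{1/3}\big(f^2+(f')^2+(f'')^2\big)\,\lesssim\,\|f\|_Y^2.
\end{equation}

For a flux $\Phi=\Phi(\theta,x,y)$, we set $\tilde\partial\Phi:=M^{-1}\partial(M\Phi)=\partial\Phi-(v_1+v_2+v_3)\Phi$ and
\begin{multline*}
\|\Phi\|_Z^2:=\int_\near\mu(x)^2\Big(\rx\Phi^2+\rx^{-1}(\tilde\partial\Phi)^2\Big)d\sigma\\
+\sum_j\int_\far w_j\Big(\rj^3\Phi^2+\rj^{-1}(\tilde\partial\Phi)^2\Big)d\sigma.
\end{multline*}
This dominates $\int M(\Phi^2+(\tilde\partial\Phi)^2)\,d\sigma$. Given $\delta\in(0,\frac14]$, to be fixed in Lemma~\ref{lem:Garding}, we equip $X$ with the scalar product $(f,g)_\delta:=\int_\R\rv fg+\delta\rv^{-1}f'g'$. The corresponding pairing between fluxes and test functions is
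\begin{gather*}
\langle\Phi,g\rangle:=\int M\Big(\Phi\,\Dd(\varphi/\mu)+\delta\,\tilde\partial\Phi\,\Dd(\psi/\mu)\Big)d\sigma,\\
\psi:=\rv^{-1}g',\qquad\varphi:=\rv g+\delta v\psi.
\end{gather*}

\begin{lem}[Boundedness]\label{lem:bounded}
We have
\[|\langle\Phi,g\rangle|\lesssim\|\Phi\|_Z\|g\|_Y,\qquad\|\Dd f\|_Z\lesssim\|f\|_X+\|f\|_Y.\]
Moreover, if $\|f\|_X,\|g\|_X\le1$,
\begin{equation}\label{eq:N}
\|N(f)-N(g)\|_Z\lesssim(\|f\|_X+\|g\|_X)\|f-g\|_Y+(\|f\|_Y+\|g\|_Y)\|f-g\|_X.
\end{equation}
\end{lem}

\begin{proof}
The map $N$ is a sum of bilinear and trilinear terms. For~\eqref{eq:N}, it suffices to bound each of them, with arbitrary arguments, by a sum of products of one $Y$-norm and otherwise $X$-norms.

\step1 Near region.\\
By rescaling and Lemma~\ref{lem:local}(i),
\[\int_\near\mu(x)^4\Big(\rx^{-1}|\Dd(\varphi/\mu)|^2+\rx|\Dd(\psi/\mu)|^2\Big)d\sigma\lesssim|g|_{7/2}^2,\]
which bounds the near part of $\langle\Phi,g\rangle$. Similarly, the near part of $\|\Phi\|_Z^2$ is at most
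\[C\sum_nm_n\big(\|\Phi_n\|_J^2+\|\partial\Phi_n\|_J^2\big),\qquad\Phi_n:=\ell_n^3\,\Phi(\theta,c_n+\ell_nx,c_n+\ell_ny).\]
For $\Phi=\Dd f$ we have $\Phi_n=\Dd S_nf$, and this sum is $\lesssim|f|_{7/2}^2$. For $\Phi=N(f)$ we have $\Phi_n=N(S_nf)$. In terms of $e_1:=\sum_if_i$ and $e_2:=\sum_{i<j}f_if_j$, we can write
\[N(f)=(e_1+e_2)\Dd f-\tfrac12(1+e_1)\Dd(f^2)+\tfrac13\Dd(f^3).\]
On $J$, the product estimate in Sobolev spaces and interpolation give
\[\|u\tilde u\|_{H^{7/2}}+\|u\|_{H^2}\|\tilde u\|_{H^{5/2}}\lesssim\|u\|_{H^1}\|\tilde u\|_{H^{7/2}}+\|u\|_{H^{7/2}}\|\tilde u\|_{H^1}.\]
Recall also that $H^1(J)$ is an algebra and that $\|u'\|_{L^\infty}\lesssim\|u\|_{H^2}$. By Lemma~\ref{lem:local}(i), each term of $N(S_nf)$ and of $\partial N(S_nf)$ is therefore bounded in $\|\cdot\|_J$ by products of one $H^{7/2}$-norm and otherwise $H^1$-norms. Summation over $n$ gives the required bound.

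\step2 Far region.\\
Since $M\Dd(u/\mu)=\sum_jw_j\pi_j^{-1}(u'+vu)(v_j)$, the Cauchy--Schwarz inequality reduces the bound on $\langle\Phi,g\rangle$ to
\[\int_\R a\Big(\rv^{-3}|\varphi'+v\varphi|^2+\rv|\psi'+v\psi|^2\Big)\lesssim\|g\|_Y^2,\]
which is clear from~\eqref{eq:Y}. Next, the $j$th far term of $\|\Phi\|_Z^2$ is at most
\[C\int_\far\Big(W_j\rj^3\Phi^2+w_j\rj^{-1}(\partial\Phi)^2\Big)d\sigma.\]
Take $\Phi=f_i'/\pi_i$. If $i=j$, this is $\lesssim\|f\|_X^2+\|f\|_Y^2$, by~\eqref{eq:F1} and the definition of $a$. If $i\ne j$, then by~\eqref{eq:F2} it is
\begin{equation}\label{eq:offdiag}
\lesssim\int_\R\mu^{1/2}\big((f')^2+(f'')^2\big).
\end{equation}
This proves the bound on $\Dd f$.

In the cubic terms of $N$ and $\partial N$, we bound one undifferentiated factor by its $X$-norm. We are left with three types of monomials, where $p\ne i$.
\begin{enumerate}[$\bullet$]
\item The terms $u_i'\tilde u_p/\pi_i$ of $N$. If $i=j$, we apply~\eqref{eq:F1} to $\rv^{-1/2}u'$ and $\tilde u$, and get $\|u\|_X[\tilde u]$. If $i\ne j$, we apply~\eqref{eq:F2} and get $\|u\|_Y\|\tilde u\|_{L^\infty}$.
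\item The terms $u_i''\tilde u_p/\pi_i$ of $\partial N$. We get $\|u\|_Y\|\tilde u\|_{L^\infty}$, by the definition of $a$ if $i=j$ and by~\eqref{eq:F2} otherwise.
\item The terms $u_i'\tilde u_p'/\pi_i$ of $\partial N$. We get $\|u\|_X[\tilde u']+[u']\|\tilde u\|_X$, by~\eqref{eq:F1} if $j\in\{i,p\}$ and by~\eqref{eq:F2} otherwise.
\end{enumerate}
By~\eqref{eq:Ysup}, these bounds have the required form.
\end{proof}

We come to the main linear estimate.

\begin{lem}[Coercivity in $X$]\label{lem:Garding}
There is $\delta\in(0,\frac14]$ such that for all $f\in X\cap Y$,
\[\langle\Dd f,f\rangle\ge\tfrac1C\|f\|_Y^2-C\|f\|_\mu^2.\]
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if, for every $\eta>0$, it is bounded in absolute value by $\eta\|f\|_Y^2+C_\eta\|f\|_\mu^2$. By interpolation on $J$ and $|f|_0\lesssim\|f\|_\mu$, the quantity $|f|_3^2$ is negligible. So is $\int\mu^{1/3}(f^2+(f')^2+(f'')^2)$: we use $\mu^{1/3}\ll\rv^{-1}a$ at infinity, and interpolation on bounded sets. If $Q\ge0$ is negligible, so is $Q^{1/2}\|f\|_Y$. We argue up to negligible terms.

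\step1 Near region.\\
By Step~1 of the previous proof, all terms are $O(|f|_{5/2}|f|_{7/2})$, except
\[\delta\int_\near M\,\Dd f'\;\Dd\Big(\frac{f'}{\rv\mu}\Big)d\sigma=\delta\int_\near\frac{M}{\rx\mu(x)}|\Dd f'|^2d\sigma+O(|f|_3|f|_{7/2}).\]
Here we used Lemma~\ref{lem:local}(ii) on each cell. The last integral is $\gtrsim\sum_nm_n\|\Dd(S_nf)'\|_{J/8}^2$. By Lemma~\ref{lem:local}(iii), it is thus at least $\frac1C|f|_{7/2}^2-C|f|_3^2$.

\step2 Far region.\\
Expand both factors by means of~\eqref{eq:Dd}. The terms involving two different particles are negligible by~\eqref{eq:offdiag}. The others add up to
\[\int_\R af'(\varphi'+v\varphi)+\delta\int_\R(af''-bf')(\psi'+v\psi).\]
With $\zeta:=v\rv+v\rv^{-1}$, we have
\[\varphi'+v\varphi=\rv f'+\zeta f+\delta\,O(|f''|+\rv|f'|),\qquad\psi'+v\psi=\rv^{-1}f''+O(|f'|).\]
As $|b|\lesssim\rv a$, Young's inequality shows that for $\delta$ small enough the sum is at least
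\[\tfrac12\int_\R a\rv(f')^2+\tfrac\delta2\int_\R a\rv^{-1}(f'')^2+\int_\R a\zeta ff'.\]
In the last integral, the contributions of $|v|\le3$ and of $a_1$ are negligible. After an integration by parts, the rest equals $-\frac12\int_{|v|>3}(a_0\zeta)'f^2$, up to negligible boundary terms at $\pm3$. For $v\ge3$, Lemma~\ref{lem:a}(iii) gives
\[-(a_0\zeta)'\,\ge\,-v^3a_0\,(v^{-3}\zeta)'\,\gtrsim\,va_0\,\simeq\,\rv a,\]
and $(a_0\zeta)'$ is even. All the terms of~\eqref{eq:Y} are now controlled.
\end{proof}

From now on, $\delta$ is fixed. The error term $\|f\|_\mu^2$ is handled by the following inequality, where $a_R:=\inf_{[-R,R]}a$.

\begin{lem}[Weak Poincar\'e inequality]\label{lem:Poincare}
For all $h\in X$ and $R\ge1$,
\[\|h\|_\mu^2\,\lesssim\,a_R^{-1}\Bc(h)+\int_{|v|>R}\mu h^2+\|\Pi h\|_\mu^2.\]
\end{lem}

\begin{proof}
Let $L$ be large, let $\ell$ be given by Lemma~\ref{lem:local}(iv) on $(-L,L)$, and set $q:=h'-\ell$. Then
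\[\frac{q(x)^2}{\pi_1^2}\lesssim|\Dd h|^2+\kappa\,q(z)^2+\kappa\,q(y)^2.\]
Integrate against $M\,d\sigma$ on the set $\{|x|>L,\,-1<y/x<\frac12\}$. There, the integral of $w_1\pi_1^{-2}$ at fixed $x$ is at least $\frac12a_0(x)-C\mu(x)\gtrsim a(x)$. Moreover, $|r|\ge1$ and $w_j\lesssim\mu(x)\le\mu(L)^{1/2}\mu(v_j)^{1/2}$ for $j=2,3$. Hence, uniformly in $L$,
\[\int_{|v|>L}\mu aq^2\lesssim\Bc(h)+\mu(L)^{1/2}\int_\R\mu aq^2.\]
We fix $L$ large enough. As $\int_{-L}^Lq^2\lesssim_L\Bc(h)$, we get $\int_\R\mu aq^2\lesssim\Bc(h)$.

The Gaussian measure on an interval has Poincar\'e constant at most one. There is thus a polynomial $P$ of degree at most two with $\int_{-R}^R\mu(h-P)^2\lesssim a_R^{-1}\Bc(h)$. It remains to note that
\[\|P\|_\mu^2\lesssim\int_{-R}^R\mu P^2=\int_{-R}^R\mu P(P-h)+\int_\R\mu P\,\Pi h-\int_{|v|>R}\mu Ph,\]
and to apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}[Linearized equation]\label{prop:lin}
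Let $f^\circ\in X$ with $\Pi f^\circ=0$, and let $\Phi\in L^2(\R^+;Z)$. There is a unique $f\in C(\R^+;X)\cap L^2_\loc(\R^+;Y)$ with initial data $f^\circ$ such that
\begin{equation}\label{eq:lin}
\partial_t\int_\R\mu f\phi=-\int M(\Dd f+\Phi)\Dd\phi\,d\sigma\qquad\text{for all $\phi\in C^\infty_c(\R)$}.
\end{equation}
It satisfies $\Pi f=0$ and $\3f\3\lesssim\|f^\circ\|_X+\|\Phi\|_{L^2(\R^+;Z)}$. The same holds on bounded time intervals, with the same constant.
\end{prop}

\begin{proof}
\step1 Existence and uniqueness.\\
We claim that~\eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:var}
\partial_t(f,g)_\delta=-\langle\Dd f+\Phi,g\rangle\qquad\text{for all $g\in V:=X\cap Y$}.
\end{equation}
If $g/\mu$ is a Schwartz function, set $\phi_g:=\mu^{-1}(\rv g-\delta\psi')=\varphi/\mu-\delta(\psi/\mu)'$. Integrations by parts give $\int\mu f\phi_g=(f,g)_\delta$, and $\int M\Psi\,\Dd\phi_g\,d\sigma=\langle\Psi,g\rangle$ for all $\Psi\in Z$. By density, \eqref{eq:lin} therefore implies~\eqref{eq:var}. Conversely, given $\phi\in C^\infty_c(\R)$, the equation $\phi_g=\phi$ reads $g-\delta\partial_\xi^2g=\rv^{-1}\mu\phi$. Its decaying solution is a multiple of $e^{-|\xi|/\sqrt\delta}$ near each end of the line. As $|\xi|\ge v^2/2$ and $\delta\le\frac14$, the function $g/\mu$ is Schwartz, and the claim follows.

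We now use Lions' theorem~\cite[Chapter~3]{LM}: if $V\subset X$ is a dense embedding of Hilbert spaces, and if a bounded bilinear form on $V$ becomes coercive after adding a multiple of the scalar product of $X$, then the associated evolution problem with data in $X$ and source in $L^2_\loc(\R^+;V')$ has a unique solution in $C(\R^+;X)\cap L^2_\loc(\R^+;V)$, and this solution satisfies the energy identity. By Lemmas~\ref{lem:bounded} and~\ref{lem:Garding}, this applies to~\eqref{eq:var} and yields
\begin{equation}\label{eq:en1}
\partial_t(f,f)_\delta+\tfrac1C\|f\|_Y^2\le C\|f\|_\mu^2+C\|\Phi\|_Z^2.
\end{equation}

\step2 Uniform bound.\\
Let $\Tc$ be the space with squared norm $\|\phi\|_\mu^2+\int\mu a(\phi')^2+|\phi|_{5/2}^2$. It contains $V$ and all polynomials, and $C^\infty_c(\R)$ is dense in it. Separating the near and far regions, we find
\begin{equation}\label{eq:B}
\Bc(\phi)\lesssim\int_\R\mu a(\phi')^2+|\phi|_{5/2}^2.
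\end{equation}
Hence~\eqref{eq:lin} extends to all $\phi\in\Tc$. The choices $\phi=1,v,v^2$ give $\Pi f=0$. The choice $\phi=f$, justified by mollifying in time, gives
\begin{equation}\label{eq:en2}
\partial_t\|f\|_\mu^2+\Bc(f)\le C\|\Phi\|_Z^2.
\end{equation}
By Lemma~\ref{lem:Poincare} with $R$ large, we have $\|f\|_\mu^2\le\eta\|f\|_Y^2+C_\eta\Bc(f)$ for any $\eta>0$. We conclude by adding a large multiple of~\eqref{eq:en2} to~\eqref{eq:en1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
By~\eqref{eq:N}, whenever $\3f\3,\3g\3\le1$,
\[\|N(f)-N(g)\|_{L^2(\R^+;Z)}\lesssim(\3f\3+\3g\3)\,\3f-g\3.\]
Consider the map that sends $g$ to the solution of~\eqref{eq:lin} with $\Phi=N(g)$. For $C$ large and $\e_0$ small, Proposition~\ref{prop:lin} shows that it is a contraction on $\{g\in C(\R^+;X):\3g\3\le C\|f^\circ\|_X\}$. Its fixed point solves~\eqref{eq:f} and satisfies $\Pi f=0$ and $|f|\le\frac12$. The same estimates give the Lipschitz dependence on $f^\circ$.

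Set $h:=\log(1+f)$. The composition estimate in $H^{5/2}(J)$ gives $|h|_{5/2}\lesssim|f|_{5/2}$. By~\eqref{eq:B}, we then have $D(F)\simeq\Bc(h)\lesssim\|f\|_Y^2$, so that $F$ is a weak solution.

Finally, let $g$ be another solution in the stated class, which agrees with $f$ up to some time $t_0$. On a short interval $[t_0,t_0+\tau]$, both have norm $\3\cdot\3\lesssim\e_0$. The contraction estimate then gives $f=g$ on this interval, and uniqueness follows.
\end{proof}

\section{Convergence to equilibrium}
In this section we prove Theorem~\ref{th:conv}. We keep the notation $h=\log(1+f)$. Since $|f|\le\frac12$ and $\int\mu f=0$, we have $H(F|\mu)\simeq\|f\|_\mu^2\simeq\|h\|_\mu^2$.

\step1 Proof of (i) and (ii).\\
Mollify~\eqref{eq:f} in time, and test it with $\log(1+f_\e)$, where $f_\e$ is the mollification of $f$. These test functions are bounded in $L^2_\loc(\R^+;\Tc)$ and converge weakly to $h$, while the mollified flux converges strongly. We obtain the $H$-theorem,
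\[\partial_tH(F|\mu)=-D(F)\le-\tfrac18\Bc(h).\]
We apply Lemma~\ref{lem:Poincare} to $h$. The term $\|\Pi h\|_\mu=\|\Pi(h-f)\|_\mu\le\|f\|_{L^\infty}\|f\|_\mu$ can be absorbed if $\e_0$ is small enough, so that
\[H(F|\mu)\lesssim a_R^{-1}\Bc(h)+e^{-R^2/2}\|f^\circ\|_X^2.\]
Gr\"onwall's inequality then gives for all $R\ge1$,
\[H(F^t|\mu)\lesssim\big(e^{-a_Rt/C}+e^{-R^2/2}\big)\|f^\circ\|_X^2.\]
By Lemma~\ref{lem:a}(ii), we have $a_R\gtrsim R^{-4}e^{-R^2/10}$, and the choice $e^{R^2/10}=t^{1-\eta/5}$ proves (i). For Riesz potentials, we restrict the integral defining $a(x)$ to $|y|\le1$ and $1-\theta\le|x|^{-1}$. By~\eqref{eq:Riesz}, this gives $a_R\gtrsim R^{-4-2\alpha}$, and the choice $R^{6+2\alpha}=t$ proves (ii).

\step2 Proof of (iii).\\
Let $\chi_R:=\chi(\cdot-R)$, where $\chi$ is a smooth probability density supported in $(0,1)$. By the definition of $a$, by~\eqref{eq:F2}, and by~\eqref{eq:N}, the flux $\Phi=\Dd f+N(f)$ satisfies
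\[\int_\near\mu(x)^2\Phi^2d\sigma+\sum_j\int_\far w_j\Phi^2d\sigma\lesssim\|f\|_Y^2.\]
We test~\eqref{eq:f} with $\chi_R/\mu$, use the Cauchy--Schwarz inequality as in Lemma~\ref{lem:bounded}, and recall that $a\lesssim\mu^{1/5}$ for the HMF model. This gives $|\partial_t\int f\chi_R|\lesssim R^Ce^{-R^2/20}\|f\|_Y$. Hence, for some $c>0$ and all large $R$,
\[\int_\R f^t\chi_R\ge cR^{-2}-CR^Ce^{-R^2/20}\sqrt t.\]
Choose $e^{R^2/10}=t^{1+\eta/10}$. For large $t$, the right-hand side is at least $\frac c2R^{-2}$. Thus $H(F^t|\mu)\gtrsim c^2R^{-4}\mu(R+1)$, which implies (iii).\qed

\section{Global weak solutions away from equilibrium}\label{sec:weak}
In this section we prove Theorem~\ref{th:weak}, whose assumptions on $\nu$ are now in force. We denote by $D_R(F)$ the part of $D(F)$ coming from $x,y\in[-R,R]$. Since
\begin{equation}\label{eq:logminus}
-F\log F\le|v|F+e^{-|v|},
\end{equation}
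bounds on energy and entropy give the uniform integrability estimate $\int(F-K)_+\lesssim1/\log K$ for $K\ge2$. They also make $H$ lower semicontinuous under weak convergence in $L^1(\R)$.

\begin{prop}[Entropy dissipation estimate]\label{prop:Fisher}
Let $F$ be a probability density with $\int v^2F\le E_0$ and $H(F)\le E_0$. There is $R_0\ge1$, depending only on $E_0$, such that the following holds whenever $R\ge R_0$ and $\sqrt F\in H^1(-R,R)$.
\begin{enumerate}[(i)]
\item We have $\|F\|_{L^\infty(-R,R)}^2+\int_{-R}^R|(\sqrt F)'|^2\lesssim_R1+D_R(F)$.
\item For Riesz potentials, $F(v)\lesssim\rv^{1+\alpha}(1+D_R(F))^{1/2}$ for $|v|\le R$, uniformly in $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $p:=F'/F$ on $\{F>0\}$ and $p:=0$ elsewhere, and let $I_R:=\int_{-R}^RFp^2$. Choose $K\ge1$, $R_0\ge1$, and a smooth cut-off $0\le\chi\le1$ supported in $(-\frac14R_0,\frac14R_0)$, all depending only on $E_0$, such that
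\[g:=\chi\min\{F,K\}\qquad\text{satisfies}\qquad\int_\R g\ge\tfrac34.\]
Note that $gp=\chi\,(\Gamma(F))'$, where $\Gamma(u):=\int_0^u\min\{1,K/s\}\,ds\le u$.

\step1 A formula for $p(x)$.\\
Let $N\ge200KR$ be an integer, and let $\E$ denote the average over all indices $m,n\in\{N,\ldots,2N-1\}$. For $|x|\le R$ and $s\in\R$, set
\[\lambda_n:=\tfrac nN,\qquad x_n:=x+\lambda_ns,\qquad g_n:=g(x_n),\qquad A_j(x,s):=\E[\lambda_m^jg_m]\quad(j=0,1).\]
All the $g_n$ vanish for $|s|>2R$. For $m<n$, the triple $(x,x_m,x_n)$ is resonant with $\theta=m/n$, and
\[s^2(\lambda_n-\lambda_m)\,p[x,x_m,x_n]=\frac{\lambda_n-\lambda_m}{\lambda_m\lambda_n}\,p(x)+\frac{p(x_n)}{\lambda_n}-\frac{p(x_m)}{\lambda_m}.\]
Multiply by $(\lambda_n-\lambda_m)g_mg_n$, average, and integrate in $s$. This gives
\begin{equation}\label{eq:formula}
c(x)p(x)=d(x)-2e(x),
\end{equation}
where, with the convention that the terms $m=n$ vanish,
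\begin{align*}
c(x)&:=\int_\R\E\Big[\frac{(\lambda_n-\lambda_m)^2}{\lambda_m\lambda_n}g_mg_n\Big]ds,\\
d(x)&:=\int_\R\E\big[(x_n-x_m)^2g_mg_n\,p[x,x_m,x_n]\big]ds,\\
e(x)&:=\int_\R\E\big[(gp)(x_n)\,(A_0-\lambda_n^{-1}A_1)\big]ds.
\end{align*}
Let $\tau:=(200KR)^{-1}\ge N^{-1}$. For each $n$, at most $3\tau N$ indices $m$ satisfy $|\lambda_m-\lambda_n|\le\tau$. Moreover, $\frac38\le\int A_0\,ds\le1$, so that $\int A_0^2\,ds\ge\frac1{29R}$. Hence, for every $|x|\le R$,
\begin{equation}\label{eq:c}
c(x)\ge\frac{\tau^2}4\int_\R\big(A_0^2-3\tau KA_0\big)ds\gtrsim R^{-3}.
\end{equation}
As $|x_n-x_m|\le R_0$ whenever $g_mg_n\ne0$, the Cauchy--Schwarz inequality also gives
\begin{equation}\label{eq:d}
d(x)^2\lesssim\Big(\int_\R A_0^2\,ds\Big)\frac1{N^2}\sum_{m<n}\int_\R g_mg_n\,p[x,x_m,x_n]^2ds.
\end{equation}
Since every $m/n$ is an atom of $\nu$, it follows that $\int_{-R}^RFd^2\lesssim_ND_R(F)$.

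\step2 Proof of (i).\\
Write $g=g^\flat+g^\sharp$, where $g^\flat$ carries the frequencies $|\xi|\le N^2$. Decompose $A_j=A_j^\flat+A_j^\sharp$ accordingly. This induces a splitting $e=e^\flat+e^\sharp$, in which the factor $gp$ is left unchanged.

The functions $A_j^\flat$ and $\partial_sA_j^\flat$ are bounded by $C_N$. As $gp=\chi(\Gamma(F))'$, an integration by parts in $s$ gives $|e^\flat|\le C_N$. For the other part, we have
\[e^\sharp(x)^2\lesssim I_R\,\rho(x),\qquad\rho(x):=\sum_{j=0,1}\int_{-2R}^{2R}|A_j^\sharp(x,s)|^2ds\lesssim\|g\|_{L^2}^2\lesssim1.\]
By Plancherel's identity,
\[\int_\R\rho\,\lesssim\,\int_{|\xi|>N^2}|\hat g(\xi)|^2\;\E\Big|\int_{-2R}^{2R}e^{i\xi(\lambda_m-\lambda_n)s}ds\Big|\,d\xi\,\lesssim\,\frac RN.\]
Indeed, the pairs $m=n$ have proportion $1/N$, and for the other pairs the inner integral is at most $2N/|\xi|\le2/N$. By uniform integrability,
\[\int_\R F\rho\,\lesssim\,\sqrt N\int_\R\rho+\int_\R(F-\sqrt N)_+\,\lesssim_R\,\frac1{\log N}.\]
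We square~\eqref{eq:formula}, multiply by $F(x)$, and integrate. By~\eqref{eq:c}, this gives
\[I_R\le C_{R,N}(1+D_R(F))+\frac{C_R}{\log N}I_R.\]
For $N$ large enough, the last term is absorbed. As $\|F\|_{L^\infty(-R,R)}\le1+I_R^{1/2}$, item (i) follows.

\step3 Proof of (ii).\\
By (i), and as $D_R$ increases with $R$, it suffices to bound $F$ on $S:=\{R/2\le|x|\le R\}$. Take $N:=\lceil200KR\rceil$ and $x\in S$. If $g_n\ne0$, then $|s|\ge R/8$. Hence $g_mg_n\ne0$ forces $|m-n|\le C$. It follows that $A_0\lesssim R^{-1}$, and that $|\lambda_nA_0-A_1|\lesssim R^{-2}$ whenever $g_n\ne0$. Thus $|e|\lesssim R^{-2}I_{R_0}^{1/2}$.

In~\eqref{eq:d}, each value of $m/n$ now occurs at most $C$ times, and $\nu(\{m/n\})\gtrsim R^{-1-2\alpha}$ by~\eqref{eq:Riesz} and symmetry. Therefore $\int_SFd^2\lesssim R^{2\alpha-2}D_R(F)$. Using~\eqref{eq:formula}, \eqref{eq:c}, and $\int_SF\lesssim R^{-2}$, we get
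\[\int_SFp^2\lesssim R^{4+2\alpha}(1+D_R(F)).\]
We conclude with $\sup_SF\lesssim R^{-1}\int_SF+(\int_SF)^{1/2}(\int_SFp^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
To preserve positivity, we use a Galerkin scheme for $\log F$. This is Levermore's entropic moment closure~\cite{Levermore}, on a bounded interval.

\step1 Approximate solutions.\\
Let $L$ be a large integer, let $F^\circ_L$ be the normalized restriction of $F^\circ$ to $[-L,L]$, and let $\mathcal P$ be the space of polynomials of degree at most $P\ge2$. In this step all velocities lie in $[-L,L]$.

The function $w\mapsto\int(e^w-F_L^\circ w)$ is convex on $\mathcal P$ and tends to infinity along every ray. It thus has a minimizer $w^\circ$, which satisfies $\int(e^{w^\circ}-F_L^\circ)\phi=0$ for all $\phi\in\mathcal P$. In particular, $H(e^{w^\circ})=\int F_L^\circ w^\circ\le H(F_L^\circ)$. We look for $F_L=e^w$, with $w^t\in\mathcal P$ and $w^0=w^\circ$, such that~\eqref{eq:weak0} holds for all $\phi\in\mathcal P$. This is a smooth ODE for $w$. The choices $\phi=1,v,v^2,w$ show that mass, momentum, and energy are conserved, and that
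\begin{equation}\label{eq:HL}
H(F_L^t)+\int_s^tD_L(F_L)=H(F_L^s)\le H(F_L^\circ),\qquad0\le s\le t.
\end{equation}
The solution is global. Otherwise, along some sequence of times, $\|w\|\to\infty$ and $w/\|w\|$ converges to a nonzero polynomial. This polynomial is nonpositive because $\int e^w=1$. Then $e^w\to0$ almost everywhere, which contradicts uniform integrability.

Consider the defect of $F_L$ in~\eqref{eq:weak}, with initial data $F_L^\circ$, for $t\le L$. It is linear in $\phi$ and vanishes on $\mathcal P$. By~\eqref{eq:action}, \eqref{eq:HL}, and Proposition~\ref{prop:Fisher}(i), it is bounded by $C_L\|\phi\|_{C^3([-L,L])}$, uniformly in $P$. Fix a sequence $(\phi_k)_k\subset C^\infty_c(\R)$ that contains a $C^3$-dense subset of $C^\infty_c(-R,R)$ for each integer $R$. By polynomial approximation, we can choose $P=P(L)$ so that the defect is at most $1/L$ for $\phi_1,\ldots,\phi_L$. We extend $F_L$ and $\Jc_L:=\Jc(F_L)$ by zero.

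\step2 Compactness.\\
By~\eqref{eq:HL} and Proposition~\ref{prop:Fisher}(i), locally in time, $\sqrt{F_L}$ is bounded in $L^2_tH^1_\loc$ and $F_L$ is bounded in $L^2_tL^\infty_\loc\cap L^2_tW^{1,1}_\loc$. By~\eqref{eq:action}, the functions $t\mapsto\int F_L^t\phi_k$ are equicontinuous up to errors $O(1/L)$. By the Dunford--Pettis and Arzel\`a--Ascoli theorems, along a subsequence, $F_L^t\rightharpoonup F^t$ in $L^1(\R)$ for all $t$, and $F$ is weakly continuous.

Mollifications of $F_L$ in $v$ converge pointwise, and the bound in $L^2_tW^{1,1}_\loc$ controls the mollification error. Together with the energy bound, this gives
\[F_L\to F\qquad\text{in $L^2_\loc(\R^+;L^1(\R))$}.\]

\step3 Passage to the limit.\\
On compact subsets of $\{t\ge0,\ 0<\theta<1,\ x\ne y\}$, the functions $(\sqrt{F_L})'(v_i)$ converge weakly in $L^2(dt\,d\sigma)$. The functions $\sqrt{F_L(v_j)F_L(v_l)}$ converge strongly, since $(v_j,v_l)$ can be used as coordinates. As $\Jc_L$ is bounded in $L^2(dt\,d\sigma)$, it therefore converges weakly to $\Jc(F)$.

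It remains to show that $(F_L^{\otimes3})^{1/2}\Dd\phi$ converges strongly in $L^2(dt\,d\sigma)$, locally in time, for $\phi\in C^\infty_c(\R)$. As in~\eqref{eq:action}, the region $|r|>\Lambda$ contributes $O(\Lambda^{-2})$ to its squared norm, uniformly in $L$. In the region $|r|\le\Lambda$, only velocities in some bounded interval $J$ matter, and
\[\int_{x,y\in J}|F_L^{\otimes3}-F^{\otimes3}|\,d\sigma\lesssim\|F_L-F\|_{L^1}\big(\|F_L\|_{L^\infty(J)}+\|F\|_{L^\infty(J)}\big).\]
The right-hand side tends to zero in $L^1_\loc(\R^+)$. This proves~\eqref{eq:weak} for each $\phi_k$, hence for all $\phi$ by~\eqref{eq:action}. Mass and momentum pass to the limit thanks to the energy bound. The two inequalities follow from lower semicontinuity, since the energy and the entropy of $F_L^\circ$ converge to those of $F^\circ$.
\end{proof}

\section{Thermalization away from equilibrium}\label{sec:therm}
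In this section we prove Theorem~\ref{th:therm}. Let $\chi\in C^\infty_c(-2,2)$ satisfy $0\le\chi(v)\le v^2$, with $\chi(v)=v^2$ on $[-1,1]$. For $R\ge R_0$, set
\[\phi_R:=R^2\chi(\cdot/R),\qquad\Ac_R(F):=\int F^{\otimes3}|\Dd\phi_R|^2d\sigma.\]
By~\eqref{eq:weak},
\begin{equation}\label{eq:flux}
\Big|\int_\R\phi_R(F^t-F^s)\Big|\le\int_s^tD(F)^{1/2}\Ac_R(F)^{1/2}.
\end{equation}

\step1 Conservation of energy.\\
We have $|\Dd\phi_R|\lesssim R^{-1}$. Moreover, $\Dd\phi_R$ vanishes unless one velocity lies outside $[-R,R]$ and another one lies in $[-2R,2R]$. Proposition~\ref{prop:Fisher}(ii) then yields
\begin{equation}\label{eq:A1}
\Ac_R(F)\lesssim R^{-2}\|F\|_{L^\infty(-2R,2R)}\int_{|v|>R}F\lesssim R^{\alpha-3}(1+D(F))^{1/2}.
\end{equation}
Letting $R\uparrow\infty$ in~\eqref{eq:flux} shows that energy is conserved.

\step2 Monotonicity of the entropy.\\
For densities with bounded energy, entropy, and dissipation, Proposition~\ref{prop:Fisher}(ii) and~\eqref{eq:logminus} give $F|\log F|\lesssim\rv F+e^{-|v|}$. For such densities, convergence in $L^1(\R)$ therefore implies convergence of the entropy. This also applies to the approximate solutions $F_L$, with $D_L$ in place of $D$.

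For almost every $s$, by Fatou's lemma, there is a subsequence along which $F_L^s\to F^s$ in $L^1(\R)$ and $D_L(F_L^s)$ is bounded. Passing to the limit in~\eqref{eq:HL}, we find a set $G\subset\R^+$ of full measure such that
\[H(F^t)\le H(F^s)\qquad\text{for all $s\in G$ and $t\ge s$}.\]
We may assume that $\sqrt{F^s}\in H^1_\loc(\R)$ for $s\in G$. Let $H_\infty$ be the limit of $H(F^s)$ as $s\uparrow\infty$ in~$G$.

\step3 Convergence to a Maxwellian.\\
Let $t_n\uparrow\infty$. As $\int_0^\infty D(F)<\infty$, we can choose $s_n\in G\cap[t_n,t_n+1]$ with $D(F^{s_n})\to0$. By Proposition~\ref{prop:Fisher}(i), along a subsequence, $F^{s_n}$ converges to some $F_\infty$ locally uniformly and in $L^1(\R)$, and $\sqrt{F^{s_n}}$ converges weakly in $H^1_\loc(\R)$. Hence $D(F_\infty)=0$.

By Lemma~\ref{lem:local}(iv), $\log F_\infty$ is a quadratic polynomial on each component of $\{F_\infty>0\}$. Since $F_\infty$ is continuous, such a component has no finite endpoint. Thus $F_\infty=\mu_{T_\infty}$ for some $T_\infty\le T^\circ$. By Step~2,
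\[-\tfrac12\log(2\pi eT_\infty)=H_\infty\le H(F^\circ).\]
So $T_\infty$ does not depend on the sequence, and it obeys the stated lower bound.

By~\eqref{eq:weak} and~\eqref{eq:action}, we have $F^{t_n}-F^{s_n}\to0$ in distributions. Hence $F^t\rightharpoonup\mu_{T_\infty}$ in $L^1(\R)$ as $t\uparrow\infty$. Pinsker's inequality gives
\[\tfrac18\|F^t-\mu_{T_\infty}\|_{L^1}^2\le\tfrac12H(F^t)+\tfrac12H(\mu_{T_\infty})-H\big(\tfrac12(F^t+\mu_{T_\infty})\big).\]
The right-hand side tends to zero, by $\limsup_tH(F^t)\le H_\infty$ and lower semicontinuity. The convergence is therefore strong.

\step4 Control of the tails.\\
From now on, $\alpha\le1$. Consider a large time $t\in G$ at which $D:=D(F^t)\le\delta_0$, for a small fixed $\delta_0>0$. We drop $t$ from the notation and write $p=F'/F$ as before. We claim that for all $R\ge1$,
\begin{equation}\label{eq:tail}
\int_{|v|>R}\rv^{-4-2\alpha}F(p^2+v^2)\lesssim D+e^{-R}.
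\end{equation}
By Step~3 and Proposition~\ref{prop:Fisher}(i), $F$ is uniformly close to $\mu_{T_\infty}$ on $[-2,2]$. Lemma~\ref{lem:local}(iv) thus provides an affine function $\ell$ such that $q:=p-\ell$ satisfies $\int_{-2}^2q^2\lesssim D$. By integration, $\ell$ is close to $-v/T_\infty$. In particular, $|\ell(v)|\simeq|v|$ for $|v|\ge1$.

For $|x|\ge2$, consider the triples with $|y|\le1$ and $\frac1{2|x|}\le1-\theta\le\frac1{|x|}$. They satisfy $|z|\le2$, and by~\eqref{eq:Dd},
\[|x|^{-4}q(x)^2\lesssim F(z)F(y)\,p[x,z,y]^2+|x|^{-2}\big(q(z)^2+q(y)^2\big).\]
By~\eqref{eq:Riesz}, this range of $\theta$ has $\nu$-measure $\simeq|x|^{-2\alpha}$. Integration against $F(x)\,d\sigma$ gives
\[\int_\R\rv^{-4-2\alpha}Fq^2\lesssim D.\]
Now let $w:=\rv^{-4-2\alpha}\min\{1,e^{|v|-R}\}$. Expanding $q^2$ and integrating by parts, we get
\[\int_\R wF(p^2+\ell^2)=\int_\R wFq^2-2\int_\R(w\ell)'F\lesssim D+\int_\R\rv wF.\]
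Outside a fixed bounded set, the last integral is absorbed by the left-hand side. On that set, $w\lesssim e^{-R}$. This proves~\eqref{eq:tail}. Applying it on dyadic intervals, with $|F'|\le|v|^{-1}F(p^2+v^2)$, we also obtain
\begin{equation}\label{eq:sup}
F(v)\lesssim1+\rv^{3+2\alpha}D.
\end{equation}

\step5 Proof that, for all large $t\in G$ and all $R\ge R_0$,
\begin{equation}\label{eq:A2}
\Ac_R(F)\lesssim D+e^{-R}.
\end{equation}
If $D>\delta_0$, this follows from~\eqref{eq:A1}, so we assume $D\le\delta_0$. By symmetry, we may restrict to triples with $|y|\le|x|$. Then $\Dd\phi_R=0$ unless $|x|>R$. Moreover, $|\Dd\phi_R|\lesssim|x|^{-1}$: this is clear for $|x|\le4R$, and otherwise $\Dd\phi_R\ne0$ requires $|r|\ge|x|/2$. Hence
\[\Ac_R(F)\lesssim\int_{|x|>R}\frac{F(x)}{x^2}\,k(x)\,dx,\qquad k(x):=\iint_{|y|\le|x|}F(z)F(y)\,dy\,d\nu.\]
Let $v$ be whichever of $y,z$ has the larger modulus. Then $1-\theta=|y-z|/|y-x|\le4|v|/|x|$. We take $v$ as the integration variable, with Jacobian at most $\theta^{-1}$, and we bound $F$ at the other point by~\eqref{eq:sup}. By~\eqref{eq:Riesz}, we have $\int_{1-\theta\le\e}\theta^{-1}d\nu\lesssim\e^{2\alpha}$ for all $\e>0$. Therefore
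\[k(x)\lesssim|x|^{-2\alpha}\int_{|v|\le|x|}\rv^{2\alpha}F(v)\big(1+\rv^{3+2\alpha}D\big)dv\lesssim|x|^{-2\alpha}+|x|^{1+2\alpha}D,\]
where we used the energy bound and $\alpha\le1$. The first term contributes $O(D+e^{-R})$ to $\Ac_R(F)$ by~\eqref{eq:tail}. The second one contributes $O(D)$.

\step6 Identification of the temperature.\\
By~\eqref{eq:flux} and~\eqref{eq:A2}, for $s$ large and $t\ge s$,
\[\Big|\int_\R\phi_R(F^t-F^s)\Big|\lesssim\int_s^\infty D(F)+te^{-R}.\]
Choose $t_n\uparrow\infty$ in $G$ with $t_nD(F^{t_n})\to0$, and set $R_n:=2\log t_n$. By Step~1, $\int\phi_{R_n}F^s\to T^\circ$. On the other hand, summing~\eqref{eq:tail} over dyadic intervals gives for all $A\ge1$,
\[\int_{A<|v|<2R_n}v^2F^{t_n}\lesssim R_n^6D(F^{t_n})+A^6e^{-A}.\]
Together with Step~3, this shows that $\int\phi_{R_n}F^{t_n}\to T_\infty$. We deduce $|T_\infty-T^\circ|\lesssim\int_s^\infty D(F)$, and we conclude by letting $s\uparrow\infty$.\qed

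\end{document}
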